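# Speaking twice helps: uniformity testing on a blackboard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of n users holds one sample from an unknown distribution on k symbols and may write ℓ bits in total on a public blackboard. They must test whether the distribution is uniform or ε-far from uniform. Put Λ = ε⁴2^ℓ. When each user speaks once, the optimal n is known to be Θ(k/Λ^{1/2} + √k/ε²), and adaptivity does not help. We settle the case in which users may speak repeatedly.

If Λ ≤ 1, interaction does not help. If Λ ≥ 1 and each user speaks at most R times, the optimal n is Θ_R(k/Λ^{1−1/(2R)} + √k/ε²). With no limit on turns, the first term becomes (k/Λ)·2^{Θ(√log Λ)}. Under local differential privacy, in contrast, full interaction does not help at any privacy level.

## 1. The problem and the results

### Model

Users 1,…,n hold independent samples X₁,…,Xₙ from a distribution p on [k]. They have public randomness. For each value of that randomness, a *blackboard protocol* is a finite rooted tree. Each internal node names a speaker. The speaker selects a child of the node (a message) by a randomized function of its own sample. Each leaf accepts or rejects.

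A protocol is:

- **ℓ-bit** if the messages at each node form a prefix-free set of nonempty binary strings, and on every path each user writes at most ℓ bits in total;
- **R-turn** if on every path each user speaks at most R times;
- **ρ-private** if, for each value of the public randomness, changing one sample changes the probability of any leaf by a factor of at most e^ρ.

Let u be the uniform distribution on [k]. A *test* accepts with probability at least 2/3 when p = u, and rejects with probability at least 2/3 when d_TV(p,u) ≥ ε.

Let n_R be the least n for which an ℓ-bit R-turn test exists. Define n_∞ in the same way with no limit on turns, and n_priv for ρ-private tests with no other limit.

Throughout, k ≥ 2, ℓ ≥ 1 and 0 < ε ≤ 1/6. We write log for the binary logarithm and measure KL divergence in nats. The symbols ≲, ≳, ≍ hide absolute constants. We put

$$\Lambda=\varepsilon^4 2^{\ell}.$$

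### Previous results

Without constraints, the sample complexity is Θ(√k/ε²) [Pan08, VV17]. Acharya, Canonne and Tyagi [ACT20] gave a noninteractive public-coin ℓ-bit test with

$$O\big(k/\sqrt\Lambda+\sqrt k/\varepsilon^2\big)\tag{1}$$

users. Acharya, Canonne, Liu, Sun and Tyagi [ACLST22] asked whether interaction helps. They proved that (1) is optimal for *sequentially* interactive protocols, in which each user speaks once.

For ρ-private tests with ρ ≤ 1, the bound O(k/(ε²ρ²)) of [ACFT19] is likewise optimal for sequential protocols [AJM20, BB20, ACLST22].

These lower bounds do not cover blackboard protocols. Blackboard lower bounds are known for *estimating* p [HÖW21, BHÖ20]. As [ACLST22] point out, the Fisher-information method of [BHÖ20] does not give bounds for testing. The results of [DGKR19] concern total communication, which is a different constraint.

To my knowledge, (1) is the best known upper bound on n_∞, and the unconstrained bound is the only lower bound stated for this model. Existing tools do give somewhat more. Jayram's cut-and-paste inequality [Jay09], applied to Hadamard perturbations of u, gives Ω(k/(ε²2^ℓ)). It also gives the case ρ ≤ 1 of Theorem 2 below. This leaves a gap of up to 2^{ℓ/2} in the communication problem.

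### New results

**Theorem 1.**

(a) If Λ ≤ 1, then n_∞ ≍ n₁ ≍ k/√Λ + √k/ε².

(b) If Λ ≥ 1, then for every R ≥ 1,

$$\frac1R\cdot\frac{k}{\Lambda^{1-1/(2R)}}+\frac{\sqrt k}{\varepsilon^2}\ \lesssim\ n_R\ \lesssim\ 2^R\cdot\frac{k}{\Lambda^{1-1/(2R)}}+\frac{\sqrt k}{\varepsilon^2}.$$

(c) If Λ ≥ 1, then

$$\frac{k}{\Lambda}\cdot\frac{2^{\sqrt{\log\Lambda}}}{(1+\log\Lambda)^{3/2}}+\frac{\sqrt k}{\varepsilon^2}\ \lesssim\ n_\infty\ \lesssim\ \frac{k}{\Lambda}\cdot 2^{\sqrt{2\log\Lambda}}+\frac{\sqrt k}{\varepsilon^2}.$$

The case R = 1 recovers the known rate. The blackboard lower bound in (a), both bounds in (b) for R ≥ 2, and both bounds in (c) are new.

For example, fix ε and take ℓ = ⌈(2/3) log k⌉. One turn requires Θ(k^{2/3}) users. Two turns, with the same number of bits, require only Θ(k^{1/2}).

More generally, for fixed ε, the number of bits per user needed to reach the unconstrained rate O(√k) is as follows.

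| Turns per user | Bits per user |
|---|---|
| 1 (known) | log k + O(1) |
| R | (R/(2R−1)) log k + O_R(1) |
| unlimited | ½ log k + Θ(√log k) |

**Theorem 2.** For fully interactive private protocols,

$$n_{\rm priv}\asymp \frac{k}{\varepsilon^2\rho^2}\quad(0<\rho\le1),\qquad n_{\rm priv}\asymp\frac{k}{\varepsilon^2e^{\rho/2}}+\frac{\sqrt k}{\varepsilon^2}\quad(\rho\ge1).$$

The main new content here is the lower bound for large ρ. For one-turn testing, the two constraints give the same rate when 2^ℓ = e^ρ. The theorems show that this correspondence fails under full interaction.

Both theorems also hold for testing identity to a worst-case known distribution. Goldreich's reduction [Gol16] turns that problem into uniformity testing with parameters (6k, ε/3), and it acts on each sample separately.

### Method

The truncation step in the lower bound parallels an argument of Cai and Wei [CW21, proof of Theorem 4], who studied the cost of adaptation in distributed function estimation. A machine that cannot tell a mixture alternative from the null must also pay, under the null, for whatever it needs to send under the alternative. They prove this by truncating the likelihood ratio of the mixture, changing measure below the threshold, and bounding the overflow separately.

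Here the mixture alternative is that some other user's sample lies in a given cell. Information about that cell is useful only when such a collision occurs. Interaction can increase the likelihood ratio of this alternative, so one truncation is not enough. Lemma 6 uses a ladder of truncations, in which a pair of users climbs one rung each time either of them speaks.

The protocol in Section 2 climbs this ladder. As in Cai and Wei's estimator, different users transmit different "digits" of a common value. The alternating elimination that matches the digits is related to the set-disjointness protocol of Håstad and Wigderson [HW07].

## 2. The upper bounds in Theorem 1

The upper bounds in (a), and in (b) for R = 1, are (1). Assume R ≥ 2.

### 2.1 A sieve for collisions

There are two teams, numbered 0 and 1, and a public set S ⊆ [k]. User i holds a value Yᵢ and is *active* if Yᵢ ∈ S. A value in S is *matched* if both teams hold it. An active user is matched if its value is.

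Let h₀, h₁: S → [H] be independent, public, uniformly random functions. Subscripts of h are read modulo 2.

Each user of team b announces h_b(Yᵢ) if it is active, and a special symbol otherwise. Team 1 announces first. Let A₀ and A₁ be the sets of active users in the two teams. For s = 2,…,2R, each i ∈ A_{s−2} has the candidate set

$$C_{i,s}=\{y\in S:\ h_s(y)=h_s(Y_i),\ \ h_{s-1}(y)=h_{s-1}(Y_j)\text{ for some }j\in A_{s-1}\}.$$

This set can be computed from the blackboard. User i writes one bit saying whether Yᵢ ∈ C_{i,s}. Those who say yes form A_s.

A user of team 0 sends its bit for s = 2 in the same turn as its announcement. Thus every user takes at most R turns and writes at most ⌈log(H+1)⌉ + R bits.

Matched users always say yes. Call i *decoded* if i ∈ A_s and |C_{i,s}| = 1 for some s ∈ {2R−1, 2R}. The value of a decoded user is publicly known.

**Lemma 3.** Fix S and the values. Suppose there are at most m active users and exactly D matched values, and that δ = m/H ≤ 1/2.

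(i) For 1 ≤ s ≤ 2R, the expected number of unmatched users in A_s is at most D + 1 + mδ^{s−1}.

(ii) For 2 ≤ s ≤ 2R and a matched user i of team s mod 2,

$$\Pr[C_{i,s}\ne\{Y_i\}]\le\delta+\frac{|S|\,(2D+1+m\delta^{s-2})}{H^2}.$$

*Proof.* (i) If i ∈ A_s, there are values y₁ = Yᵢ, y₂,…,y_s such that y_t is held by a member of A_{s−t+1} and

$$h_{s-t}(y_t)=h_{s-t}(y_{t+1})\qquad(1\le t<s).$$

Suppose i is unmatched. Stop the sequence at its first matched or repeated value. Note that y_{t+1} ≠ y_t whenever y_t is unmatched. We take a union bound over the starting user and the values, in three cases.

- The values y₁,…,y_t are distinct and only y_t is matched. The t−1 equations hold with probability H^{−(t−1)}. The total contribution is at most D∑_{t≥2}δ^{t−1} ≤ D.
- The values y₁,…,y_t are distinct and unmatched, and y_{t+1} ∈ {y₁,…,y_{t−1}}. The last equation involves h_{s−t}(y_t), which occurs in no earlier equation. So the t equations hold with probability H^{−t}. The total is at most ∑_{t≥2}(t−1)δ^t ≤ 1.
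- All s values are distinct and unmatched. The total is at most mδ^{s−1}.

(ii) A value y ≠ Yᵢ lies in C_{i,s} with probability at most 1/H. So the values held by active users contribute at most δ in total.

If nobody holds y ∈ S, then h₀(y) and h₁(y) are independent of all the messages. By (i), the expected number of distinct values held in A_{s−1} is at most 2D + 1 + mδ^{s−2}. The probability that y ∈ C_{i,s} is at most this number divided by H². ∎

### 2.2 The test

Put M = 2³⁴/ε⁴. Let η satisfy √(M/k) ≤ η ≤ 1, and set

$$m=200M/\eta,\qquad H=\lceil 2^{10}m\,\eta^{-1/(2R-1)}\rceil .$$

Then δ = m/H satisfies δ ≤ 2^{−10} and δ^{2R−1} ≤ 2^{−10}η. All random choices below are public.

1. Draw the two team sizes independently from Poisson(ηk).
2. Put each symbol in S independently with probability M/(kη²).
3. Give each user a uniform sign σᵢ. If σᵢ = 1, let Yᵢ = Xᵢ. Otherwise let Yᵢ be a fresh uniform symbol.
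4. Run the sieve. Let S\* be the set of values held by a decoded user in each team. For y ∈ S\*, let i(y) and j(y) be the first such users in the two teams. Put U = ∑_{y∈S\*} σ_{i(y)}σ_{j(y)}.
5. Reject if more than m users are active, or |A_{2R}| > 400M, or U ≥ 200√M. Otherwise accept.

A supply of ⌈200ηk⌉ users is too small for step 1 with probability at most 0.01. We analyse the test with an unlimited supply and add 0.01 to the error.

Condition on the team sizes, S, the hash functions and all the Yᵢ. These determine the run of the sieve. The signs are then independent, with means b(Yᵢ), where

$$b(y)=\frac{kp(y)-1}{kp(y)+1}.$$

Therefore

$$U\text{ has conditional mean }\sum_{y\in S^*}b(y)^2\text{ and conditional variance at most }D\le|A_{2R}|.\tag{2}$$

**The case p = u.** The expected number of active users is 2M/η = m/100. The expected number of matched users in team 0 is at most k·(M/(kη²))·η² = M. This also bounds E D. By Lemma 3(i),

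$$\mathbb E\big[\,|A_{2R}|\cdot\mathbf 1\{\text{at most }m\text{ users are active}\}\big]\le 2M+1+m\delta^{2R-1}\le4M.$$

Also b ≡ 0. Apply Markov's inequality to the first two rejection conditions, and Chebyshev's inequality with (2) to the third. The test rejects with probability at most 0.03.

**The case d_TV(p,u) ≥ ε.** By Cauchy–Schwarz,

$$\sum_y b(y)^2\ge\frac14\sum_y(1-kp(y))_+^2\ge\frac{k\varepsilon^2}{4}.$$

The numbers of users holding each value in each team are independent Poisson variables, with means at least η/2. So the values are matched independently, each with probability at least (M/(kη²))(η/4)² = M/(16k).

Let Q be the sum of b(y)² over the matched values. Then E Q ≥ Mε²/64 and Var Q ≤ E Q. Hence, with probability at least 0.98,

$$Q\ge M\varepsilon^2/128\qquad\text{and}\qquad |S|\le100M/\eta^2 .$$

Fix S, the team sizes and the values so that these two inequalities hold. If more than m users are active, or D > 400M, the test rejects for certain. Otherwise Lemma 3(ii) shows that a matched user fails to be decoded with probability at most

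$$\delta+\frac{100M}{\eta^2}\cdot\frac{\delta^2\,(801M+m\delta^{2R-3})}{m^2}\le\delta+3\delta^2+\frac{\delta^{2R-1}}{2\eta}\le2^{-9}.$$

So each matched value is missing from S\* with probability at most 2^{−8}. By Markov's inequality, with probability at least 0.99 the mean in (2) is at least

$$Q/2\ge M\varepsilon^2/256=512\sqrt M .$$

The variance in (2) is at most 400M, so U ≥ 200√M with conditional probability at least 0.99. Including step 1, the total error is at most 0.05.

### 2.3 Choice of parameters

For an absolute constant C₁ ≥ 1 we have H + 1 ≤ C₁ε^{−4}η^{−2R/(2R−1)}. Choose

$$\eta=\max\big\{C_12^R\Lambda^{-(1-1/(2R))},\ \sqrt{M/k}\big\}.$$

If η ≤ 1, then H + 1 ≤ 2^{ℓ−R}. The protocol is then ℓ-bit and uses O(ηk) users. If η > 1, then (1) is already O(ηk), because Λ ≥ 1. This proves the upper bound in (b).

For (c), take R = max{1, ⌈√((log Λ)/2)⌉}. Then R + (log Λ)/(2R) ≤ √(2 log Λ) + 1. ∎

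## 3. Reducing the lower bound to pairs of users

The term √k/ε² in all the lower bounds is the unconstrained bound [Pan08]. We prove the other terms.

### 3.1 Setup

We use Paninski's family. For c = 1,…,⌊k/2⌋, define the cell I_c = {2c−1, 2c} and the function φ_c = 1_{\{2c−1\}} − 1_{\{2c\}}. Put γ = 3ε ≤ 1/2. For a sign vector z, let

$$p_z=\frac1k\Big(1+\gamma\sum_c z_c\varphi_c\Big).$$

Then d_TV(p_z,u) ≥ ε, u ≤ 2p_z and p_z(I_c) = 2/k.

Let P be the law of the transcript when z is uniform and the samples are drawn from p_z. Let P₀ be its law under u. For any test, some value of the public randomness gives d_TV(P,P₀) ≥ 1/3. Fix that value. By Pinsker's inequality,

$$\mathrm{KL}(P\|P_0)\ge2/9.\tag{3}$$

Pad all paths to a common length T with dummy steps. These have only one possible message and do not count as turns or bits. Let s_t be the speaker at step t.

On input (x₁,…,xₙ), the probability of reaching a node v is

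$$\prod_i q_i(v,x_i),\tag{4}$$

where qᵢ(v,x) ∈ [0,1] is the product of the probabilities of user i's messages on the path to v. We write qᵢ for the function qᵢ(v,·) at the current node.

By (4), the samples are independent given z and the transcript. Given z and the first t steps, the posterior probability that Xᵢ ∈ I_c is

$$\xi_{i,c}(t)=\frac{\mathbb E_{p_z}[q_i1_{I_c}]}{\mathbb E_{p_z}[q_i]}.$$

For fixed z, this is a martingale with values in [0,1]. It starts at 2/k and changes only when i speaks.

In the rest of this section, Tᵢ ≤ T is any stopping time after which user i never speaks, apart from dummy steps.

### 3.2 A leave-one-out inequality

The following lemma is a KL relative of the cut-and-paste inequalities of [Jay09, BGMNW16].

**Lemma 4.** Let ν = ⊗νᵢ and μ ≪ ν be laws of the inputs. Let μ^{(i)} be μ with its i-th coordinate replaced by an independent draw from νᵢ. Write P_μ^τ for the law of the transcript up to time τ. Then

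$$\mathrm{KL}(P_\mu^T\|P_\nu^T)\le\sum_i\mathrm{KL}\big(P_\mu^{T_i}\,\big\|\,P_{\mu^{(i)}}^{T_i}\big).$$

*Proof.* By the chain rule, the left side equals

$$\sum_v P_\mu(v)\,\mathrm{KL}\big(P_\mu(\cdot\mid v)\,\|\,P_\nu(\cdot\mid v)\big),$$

where the conditional laws are those of the next message. If i speaks at v, then (4) gives P_ν(·|v) = P_{μ^{(i)}}(·|v). So the term for v also appears in the chain rule for the i-th summand on the right. All other terms of that chain rule are nonnegative. ∎

### 3.3 Applying it twice

**Proposition 5.** With expectation over uniform z and samples from p_z,

$$\mathrm{KL}(P\|P_0)\le32\gamma^4\sum_c\sum_{i\ne j}\mathbb E\big[\xi_{i,c}(T_i)\,\xi_{j,c}(T_i)^2\big].$$

*Proof.* Fix i and stop the protocol at Tᵢ. Let Π be the stopped transcript. Let E^{(i)} refer to the experiment in which z is uniform, Xᵢ is drawn independently from u, and the other samples are drawn from p_z. Define

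$$m_c=\mathbb E^{(i)}[z_c\mid\Pi],\qquad \alpha_c=\frac{\mathbb E_u[q_i\varphi_c]}{\mathbb E_u[q_i]},\qquad \beta_{j,c}=\frac{\mathbb E_u[q_j\varphi_c]}{\mathbb E_{p_z}[q_j]}.$$

By (4), in this experiment Xᵢ and z are independent given Π, and α_c = E^{(i)}[φ_c(Xᵢ) | Π].

*First application.* Apply Lemma 4 with μ the uniform mixture of the p_z^{⊗n}, and ν = u^{⊗n}. Call its i-th summand Kᵢ. By (4), the likelihood ratio in Kᵢ is 1 + γ∑_c m_cα_c. Using KL ≤ χ² and then Jensen's inequality,

$$K_i\le\gamma^2\,\mathbb E^{(i)}\Big(\sum_c m_c\alpha_c\Big)^2\le\gamma^2\sum_c\mathbb E^{(i)}\big[m_c^2\,\mathbf 1\{X_i\in I_c\}\big].\tag{5}$$

*Second application.* We claim that for every x and c,

$$\mathbb E^{(i)}[m_c^2\mid X_i=x]\le4\gamma^2\sum_{j\ne i}\mathbb E^{(i)}[\beta_{j,c}^2\mid X_i=x].\tag{6}$$

By conditional independence, m_c = E^{(i)}[z_c | Π, Xᵢ]. Revealing the other signs z_{−c} as well can only increase the second moment of this conditional mean.

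So fix Xᵢ = x and z_{−c}. Let Q₊ and Q₋ be the laws of Π for z_c = ±1. The second moment of the posterior mean of z_c is

$$\sum_v\frac{(Q_+(v)-Q_-(v))^2}{2(Q_+(v)+Q_-(v))}\le\sum_v\Big(\sqrt{Q_+(v)}-\sqrt{Q_-(v)}\Big)^2\le\frac{\mathrm{KL}(Q_+\|Q_-)+\mathrm{KL}(Q_-\|Q_+)}2 .$$

Both laws come from product inputs, so Lemma 4 applies to each divergence in the stopped protocol. User i contributes zero.

For j ≠ i, flipping z_c in the law of X_j alone multiplies the probability of Π by 1 + y, where y = −2γz_cβ_{j,c}. We have 1 + y ≥ (1−γ)/(1+γ) ≥ 1/3, and y has mean zero under the unflipped law. Since −ln(1+y) ≤ −y + y² for y ≥ −2/3, user j contributes at most E y² = 4γ²Eβ²_{j,c}. Averaging over z proves (6).

*Conclusion.* Since u ≤ 2p_z, we have |β_{j,c}| ≤ 2ξ_{j,c}(Tᵢ). For the same reason, changing the law of Xᵢ from u back to p_z costs a factor of at most 2. So (5) and (6) give

$$K_i\le32\gamma^4\sum_c\sum_{j\ne i}\mathbb E\big[\mathbf 1\{X_i\in I_c\}\,\xi_{j,c}(T_i)^2\big].$$

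Condition on (z,Π) and sum over i. ∎

## 4. A ladder of truncations

For a fixed cell c, the ratio ∑ᵢξ_{i,c}(t)/∑ᵢξ_{i,c}(0) is a likelihood ratio. It compares the mixture "a randomly chosen user is placed in cell c" with the original experiment. We now truncate partial sums of this kind at a sequence of thresholds.

Consider a finite filtration (𝓕_t)_{t≤T}. Step t has a speaker s_t ∈ [n] and an integer *price* a_t ≥ 0, both 𝓕_{t−1}-measurable. Let ξ₁,…,ξₙ be martingales with values in [0,1], such that only ξ_{s_t} can change at step t. Assume ∑ᵢξᵢ(0) ≤ λ, where λ > 0. Put

$$\Delta_t=\xi_{s_t}(t)-\xi_{s_t}(t-1),\qquad L_{ij}(t)=\sum_{t'\le t,\ s_{t'}\in\{i,j\}}a_{t'}.$$

We call L_{ij} the *level* of the pair. Only one coordinate moves at a time, so for i ≠ j both

$$\xi_i(t)\xi_j(t)\qquad\text{and}\qquad \xi_i(t)\xi_j(t)^2-\sum_{t'\le t,\ s_{t'}=j}\xi_i(t')\Delta_{t'}^2\tag{7}$$

are martingales.

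**Lemma 6.** Let W ≥ 2, let N ≥ 0 be an integer, and put V = E∑_t W^{−a_t}Δ_t². Then

$$\mathbb E\sum_t\Delta_t^2\sum_{i\ne s_t}\xi_i(t)\,\mathbf 1\{L_{i,s_t}(t)\le N\}\ \le\ \big(2W^N\lambda+8(N+1)\big)V.\tag{8}$$

*Proof.* Put θ_r = 2W^rλ for r = 0,…,N.

**Step 1: truncation.** We define a decreasing sequence of undirected graphs Γ(t) on the users. The graph Γ(0) is complete. Let J_{i,r}(0) = [n]∖{i}, and for t ≥ 1 let

$$J_{i,r}(t)=\{j:\ ij\in\Gamma(t-1),\ L_{ij}(t)\le r\}.$$

These sets decrease with t and are 𝓕_{t−1}-measurable. Put

$$F_{i,r}(t)=\sum_{j\in J_{i,r}(t)}\xi_j(t).$$

Say that (i,r) *overflows* at time t if F_{i,r}(t) > θ_r. To obtain Γ(t) from Γ(t−1), delete all edges between i and J_{i,r}(t), for every (i,r) that overflows at time t. Each (i,r) overflows at most once, because J_{i,r} is empty afterwards.

By construction, for all i, r and t,

$$\sum_{j:\ ij\in\Gamma(t),\ L_{ij}(t)\le r}\xi_j(t)\le\theta_r .$$

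Apply this to the speaker s_t, at time t−1 and level r − a_t. It gives

$$F_{s_t,r}(t)\le\theta_rW^{-a_t}.\tag{9}$$

If r < a_t, the left side of (9) is zero, so (9) holds in that case too.

**Step 2: edges that are still present.** By (9) with r = N, the terms of (8) for which {i,s_t} ∈ Γ(t−1) contribute at most θ_N V = 2W^NλV.

**Step 3: the overflow.** Give a deleted edge ij the weight ξᵢξⱼ, evaluated at its deletion time. We show that the expected total weight is at most 4(N+1)V.

Fix (i,r). Define Z(0) = 0 and

$$Z(t)=\begin{cases}0&\text{if }s_t=i\text{ and }a_t\ge1,\\ Z(t-1)+\Delta_t\,\mathbf 1\{s_t\in J_{i,r}(t)\}&\text{otherwise.}\end{cases}$$

We claim that F_{i,r}(t) ≤ θ_r/2 + Z(t) for all t. This holds at t = 0. In the first case of the definition it follows from (9). In the second case it follows by induction, because J_{i,r} only shrinks and so

$$F_{i,r}(t)\le F_{i,r}(t-1)+\Delta_t\,\mathbf 1\{s_t\in J_{i,r}(t)\}.$$

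At an overflow we therefore have Z > θ_r/2, and hence F_{i,r} ≤ 2Z ≤ 4Z²/θ_r. The edges deleted by this overflow have total weight ξᵢF_{i,r} ≤ 4ξᵢZ²/θ_r.

Now consider the process

$$\xi_i(t)Z(t)^2-\sum_{t'\le t}\xi_i(t')\Delta_{t'}^2\,\mathbf 1\{s_{t'}\in J_{i,r}(t')\}.$$

It is a supermartingale that starts at 0. Resetting Z can only decrease it, and every other step has conditional mean increment zero.

Stop this process at the overflow, or at T if there is none. It follows that the expected weight deleted by (i,r) is at most

$$\frac4{\theta_r}\,\mathbb E\sum_t\Delta_t^2\,\xi_i(t)\,\mathbf 1\{s_t\in J_{i,r}(t)\}.$$

The condition s_t ∈ J_{i,r}(t) is equivalent to i ∈ J_{s_t,r}(t). Summing over i therefore gives (4/θ_r)E∑_tΔ_t²F_{s_t,r}(t), which is at most 4V by (9). Summing over r proves the bound on the total weight.

**Step 4: deleted edges.** Suppose ij is deleted at time τ. By (7) and ξⱼ ≤ 1,

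$$\mathbb E\Big[\sum_{t>\tau,\ s_t=j}\xi_i(t)\Delta_t^2\ \Big|\ \mathcal F_\tau\Big]\le\mathbb E\big[\xi_i(T)\xi_j(T)^2\mid\mathcal F_\tau\big]\le\xi_i(\tau)\xi_j(\tau).$$

The same holds with i and j exchanged. So the remaining terms of (8) contribute at most twice the expected total weight, which is at most 8(N+1)V. ∎

## 5. The lower bounds in Theorem 1

Put λ = 2n/k, so that ∑ᵢξ_{i,c}(0) = λ for each cell. Let Δ_{t,c} be the increment at step t for cell c.

The bit constraint enters only through the next lemma. It uses a counting argument from [HÖW21, BHÖ20].

**Lemma 7.** Let τ be a stopping time by which user j has written at most b bits on every path. Then for each z,

$$\mathbb E\sum_c\ \sum_{t\le\tau,\ s_t=j}\Delta_{t,c}^2\le\frac2k\,2^b.$$

*Proof.* By orthogonality of martingale increments, the left side is at most E∑_cξ_{j,c}(τ)². We have ∑_cξ_{j,c} ≤ 1 and ξ_{j,c} ≤ (2/k)/E_{p_z}[q_j]. By (4), it therefore suffices to show that

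$$\sum_v\prod_{i\ne j}\mathbb E_{p_z}[q_i(v,\cdot)]\le2^b,$$

where v ranges over the leaves of the stopped tree.

Let b(v) ≤ b be the number of bits written by j on the path to v. Give each node v the weight 2^{−b(v)}∏_{i≠j}E_{p_z}[qᵢ(v,·)]. The weights of the children of a node sum to at most the weight of that node. If j speaks there, this is Kraft's inequality; otherwise equality holds. So the leaf weights sum to at most 1, and the claim follows. ∎

We will choose prices, stopping times Tᵢ and an integer N such that

$$L_{i,s_t}(t)\le N\quad\text{whenever }t\le T_i\text{ and }s_t\ne i.\tag{10}$$

By (7),

$$\mathbb E\big[\xi_{i,c}(T_i)\xi_{j,c}(T_i)^2\big]=(2/k)^3+\mathbb E\sum_{t\le T_i,\ s_t=j}\xi_{i,c}(t)\Delta_{t,c}^2 .$$

The terms (2/k)³, summed over i, j and c, total at most λ². Combine (3), Proposition 5 and Lemma 6, the last applied for each z and c. This gives

$$1\lesssim\varepsilon^4\Big(\lambda^2+(W^N\lambda+N+1)\,\overline V\Big),\qquad \overline V=\mathbb E\sum_c\sum_tW^{-a_t}\Delta_{t,c}^2 .\tag{11}$$

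The three parts of the theorem come from three choices of prices. Dummy steps always have price 0.

### Part (a)

Take all prices equal to 0, with N = 0, W = 2 and Tᵢ = T. Lemma 7 gives V̄ ≤ λ2^ℓ. So for every Λ,

$$1\lesssim\Lambda(\lambda+\lambda^2).\tag{12}$$

If Λ ≤ 1, this forces λ ≳ Λ^{−1/2}, as required.

### Part (b)

Put W = λ^{−1/(2R−1)}. We may assume λ ≤ 1, since otherwise there is nothing to prove. We show that

$$1\lesssim R\,\Lambda\,\lambda^{2R/(2R-1)}.\tag{13}$$

If W < 2, then λ ≤ 2λ^{2R/(2R−1)}, and (13) follows from (12).

If W ≥ 2, give every turn price 1. Let Tᵢ be the time of user i's R-th turn, or T if there is none. If another user speaks at a time t ≤ Tᵢ, then i has had at most R−1 turns so far. Hence (10) holds with N = 2R−1.

Now W^Nλ = 1, and Lemma 7 gives V̄ ≤ λ2^ℓ/W. Also λ² ≤ λ^{2R/(2R−1)}. So (11) gives (13).

Finally, (13) implies λ ≳ R^{−1}Λ^{−(1−1/(2R))}.

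### Part (c)

Put g = log Λ, so that g ≤ ℓ. If g < 1, the claim follows from (12). Otherwise let d = ⌊√g⌋ − 1. We may assume λ ≤ 2^{d−g}, since otherwise the claim already holds.

With no limit on turns, we may split messages so that each step writes one bit. Give the b-th bit of each user the price (b − ℓ + d)₊. The prices of one user total at most d(d+1)/2. So (10) holds with Tᵢ = T and N = d(d+1).

Take W = 2. Since (d+1)² ≤ g, we have

$$W^N\lambda\le2^{d^2+2d-g}\le1.$$

Apply Lemma 7 to the first ℓ−d bits of each user, and then separately to each later bit. This gives

$$\overline V\le\lambda2^{\ell-d}+\sum_{a=1}^d2^{-a}\,\lambda\,2^{\ell-d+a}=(d+1)\lambda2^{\ell-d}.$$

Also λ² ≤ λ2^{ℓ−d}. So (11) gives 1 ≲ (d+1)³Λλ2^{−d}, and hence

$$\lambda\gtrsim\frac{2^{\sqrt g}}{\Lambda\,(1+g)^{3/2}}.$$

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Lower bounds.** Section 3 did not use the bit constraint, so it applies here. Take Tᵢ = T. By (4), privacy implies qᵢ(v,x) ≤ e^ρqᵢ(v,x′) for all i, x and x′ at every reachable leaf v.

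Suppose first that ρ ≥ 1. Then ξ_{j,c}(T) ≤ 2e^ρ/k. By (7), E[ξ_{i,c}(T)ξ_{j,c}(T)] = 4/k². Proposition 5 now gives

$$\mathrm{KL}(P\|P_0)\le128\,\gamma^4n^2e^\rho/k^2 .$$

By (3), n ≳ k/(ε²e^{ρ/2}).

Suppose now that ρ ≤ 1, and put ω = (e^ρ−1)/k. Privacy gives |α_c| ≤ ω and |β_{j,c}| ≤ ω. By (6), E^{(i)}m_c² ≤ 4γ²nω². The first inequality in (5) and Cauchy–Schwarz then give

$$K_i\le\gamma^2\cdot\frac k2\,\omega^2\cdot\frac k2\cdot4\gamma^2n\omega^2 .$$

Hence KL(P‖P₀) ≤ γ⁴n²(e^ρ−1)⁴/k², and n ≳ k/(ε²ρ²).

**Upper bounds.** For ρ ≤ 1 this is the result of [ACFT19]. For ρ ≥ 1 we use the domain compression lemma [ACHST20; see also Can22]. It states that there are absolute constants c₁, c₂ > 0 with the following property. For 2 ≤ L ≤ k and any distributions p and p′ on [k], a random partition of [k] into L parts leaves them at total variation distance at least c₁√(L/k)·d_TV(p,p′), with probability at least c₂.

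Take L = min(⌊e^ρ⌋, k). Each user reports its part by L-ary randomized response, which is ρ-private. This multiplies total variation distances by (e^ρ−1)/(e^ρ−1+L) ≥ 1/3. An unconstrained identity test on [L] [VV17] then needs O(k/(ε²√L)) reports, for any fixed error probability. Repeat this with a constant number of independent partitions and fresh users, and reject if any repetition rejects. ∎

## 7. What remains open

Theorem 1 is tight up to constant factors when Λ ≤ 1, and for every fixed R. With unlimited turns it determines the polynomial rate and shows that a further factor 2^{Θ(√log Λ)} is necessary and sufficient. It does not determine the constant in that exponent, which lies between 1 and √2.
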